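\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\title{Reduction modulo $p$ of crystalline representations of slope less
than one, via polar parts of periods.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Cf}{\mathbf{C}_p^{\flat}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
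\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Buzzard and Gee on the reduction
modulo $p$ of 2-dimensional crystalline representations of slope between
$0$ and $1$. It needs no Langlands correspondence: the reduction is read
off from the order of a single pole.
\end{abstract}

\section{Introduction.}

Take a cuspidal eigenform of weight $k\geq2$ and level prime to $p$, whose
character takes the value $1$ at $p$. Suppose that its $T_p$-eigenvalue
$a_p\in\Qpbar$ has $v(a_p)>0$, where $v(p)=1$. By work of Scholl and
Faltings, the restriction to $G=\Gal(\Qpbar/\Qp)$ of the attached $p$-adic
Galois representation depends only on $k$ and $a_p$. It is the crystalline
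representation $V_{k,a_p}$ such that $D_{\cris}(V_{k,a_p}^*)$ has
filtration jumps $0$ and $k-1$, and Frobenius of trace $a_p$ and
determinant $p^{k-1}$. This representation exists for every $k\geq2$ and
every $a_p$ of positive valuation. Its determinant is $\epsilon^{k-1}$,
where $\epsilon$ is the cyclotomic character. Write $\Vbar_{k,a_p}$ for
its semisimplified reduction.

\begin{question}
How does one pass from the pair $(k,a_p)$ to $\Vbar_{k,a_p}$?
\end{question}

When $v(a_p)$ is large compared with $k$, one can exhibit a lattice by
means of a Wach module (Berger, Li and Zhu \cite{BLZ}) or a Kisin module
(Bergdall and Levin \cite{BeLe}). Bhatt, Gee and Kisin \cite{BGK} use
prismatic methods to constrain the reduction in terms of the Hodge--Tate
weights alone. For small slope and unbounded weight, the standard method is
that of Buzzard and Gee \cite{BG}, who treated $0<v(a_p)<1$; see \cite{BGV}
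for its present reach. Their calculation is brief, but it rests on several
substantial theorems:
\begin{itemize}
\item the $p$-adic local Langlands correspondence for crystalline
representations, due to Berger and Breuil \cite{BB} following Colmez;
\item Berger's theorem \cite{Ber} that this correspondence is compatible
with reduction modulo $p$;
\item the classification of the irreducible mod $p$ representations of
$\GL_2(\Qp)$ \cite{BaLi,Br1}.
\end{itemize}
It also quotes the answer in small weight from \cite{Br2,Ber}. We know of
no earlier proof, valid in all weights, that avoids the correspondence.

The proof given here uses none of these results, and no theory of
$(\varphi,\Gamma)$-modules, Wach modules or Kisin modules. From $p$-adic
Hodge theory it needs only the basic properties of $B_{\cris}$ recalled in
\S2. We take a Frobenius eigenvector $x$ in $D_{\cris}$, divide it by
Fontaine's element $X=[\varepsilon]-1$, and reduce the polar part of $x/X$
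modulo $p$. The order $d$ of the resulting pole determines the action of
inertia (\S2). Frobenius (\S3) and the filtration (\S4) give relations
among polar parts, each coming from an elementary identity for the rational
functions $\sum_{n\geq0}n^ju^{-n}$. These relations determine $d$ (\S5).

Several of the ideas have earlier sources. The space of polar parts is a
version of the module $\widetilde D/\widetilde D^+$ which underlies
Colmez's Kirillov model (\cite{Col}; see also \cite[\S4.5]{Dos}), and the
relation $S(\ell_r)=0$ of \S4 is a counterpart of the relations defining
the Banach space of \cite{BB}. Lemma~\ref{lem:bound} is an estimate of the
kind introduced by Amice--V\'elu and Vishik. Our use of polynomials
vanishing on $\F_p$ parallels Lemma~4.3 of \cite{BG}, and the use of
$y^r-y$ when $k\equiv3$ mod $p-1$ comes from the sequel \cite{BG2}. No
result of these papers is assumed.

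Let $I_p\subset G$ be the inertia group, $\omega$ the reduction of
$\epsilon$, and $\omega_2$ a fundamental character of niveau~2. For
$p+1\nmid n$, let $\ind(\omega_2^n)$ be the unique irreducible
$\Fpbar$-representation of $G$ which has determinant $\omega^n$ and
restricts to $\omega_2^n\oplus\omega_2^{pn}$ on $I_p$. The following is
Theorem~1.6 of \cite{BG}.

\begin{theorem}[Buzzard--Gee]\label{thm:main}
Suppose that $k\geq2$ and $0<v(a_p)<1$, and define $t$ by $1\leq t\leq p-1$
and $t\equiv k-1$ mod $p-1$. Then either
$\Vbar_{k,a_p}\cong\ind(\omega_2^t)$, or else $k\equiv3$ mod $p-1$ and
$\Vbar_{k,a_p}|_{I_p}\cong\omega\oplus\omega$.
\end{theorem}

For $p=2$ there is nothing to prove, since a semisimple 2-dimensional mod
$2$ representation of $G$ with trivial determinant is either unramified or
$\ind(\omega_2)$. \emph{We assume from now on that $p$ is odd.} The proof
then also decides between the two alternatives, and so recovers the
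criterion of \cite{BG2}; see Remark~\ref{rem:criterion}.

\section{Polar parts of crystalline periods.}

Fix $k$ and $a_p$ as in the theorem and put $r=k-2$. Let $\alpha,\beta$ be
the Frobenius eigenvalues, with $v(\alpha)\leq v(\beta)$, and put
$\eta=p/\alpha$. Then $\alpha\beta=p^{r+1}$, and the hypothesis on $a_p$
gives
$$|\alpha|<1\qquad\text{and}\qquad|\eta|<1.$$
We realise $V=V_{k,a_p}$ over a finite extension $E$ of $\Qp$ containing
$\alpha$, with residue field $\F$. Choose a $G$-stable
$\mathcal O_E$-lattice $L\subset V^*$, with reduction $\Lbar$, and put
$D=D_{\cris}(V^*)$.

We recall Fontaine's rings \cite{Fon}. Let $\Cf$ be the tilt of
$\mathbf{C}_p$, let $R$ be its valuation ring, and let $A=W(R)$. Let
$u=[\varepsilon]\in A$, where $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$,
so that $\varphi(u)=u^p$ and $\sigma(u)=u^{\epsilon(\sigma)}$ for
$\sigma\in G$. Put
$$X=u-1,\qquad q=\varphi(X)/X=1+u+\dots+u^{p-1},\qquad\xi=\varphi^{-1}(q).$$
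We use the same letters for the images of these elements in $R$, and
normalise the valuation of $\Cf$ by $\val(X)=1$. We have
$B_{\dR}^+/\Fil^j=A[1/p]/\xi^j$. The ring $A_{\cris}$ is the $p$-adic
completion of $A[\xi^m/m!:m\geq1]$, and $B_{\cris}^+=A_{\cris}[1/p]$. If
$b\in B_{\cris}$ satisfies $\varphi^n(b)\in B_{\dR}^+$ for all $n\geq0$,
then $\varphi^2(b)\in B_{\cris}^+$ \cite[Th\'eor\`eme~5.3.7]{Fon}. As
$D=\Fil^0D=\varphi(D)$, this gives the familiar inclusion
$D\subset B_{\cris}^+\otimes_{\Qp}V^*$.

The module $W(\Cf)/A$ is $p$-torsion-free and $p$-adically complete. Hence
$$M=(W(\Cf)/A)\otimes_{\Zp}V^*$$
is a Banach space over $E$, with unit ball $(W(\Cf)/A)\otimes_{\Zp}L$ and
norm taking values in $|E|$. Frobenius acts on $M$ as a bijective
$E$-linear isometry, and elements of $A$ act with norm at most $1$. An
element $z$ of the unit ball has a reduction $\bar z$ in
$$\Mbar=(\Cf/R)\otimes_{\F_p}\Lbar.$$
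We think of $M$ as a space of polar parts. Although periods need not lie in
$A[1/p]$, Dwork's Frobenius trick shows that they have polar parts.

\begin{proposition}\label{prop:polar}
There is a map $\Frac(A)\otimes_{\Qp}D\to M$, written
$h\otimes\delta\mapsto[h\delta]$, which is linear over $A$ and $E$ and
commutes with $\varphi$ and $G$, such that for all $j\geq0$
$$[\xi^{-j}\delta]=0\iff\delta\in\Fil^jD.$$
In particular $[h\delta]=0$ whenever $h\in A[1/p]$.
\end{proposition}

\begin{proof}
Let $g\in A\setminus pA$. Then $g$ is a unit of $W(\Cf)$, and division by
$g$ identifies $A/g$ with the kernel of $g$ on $W(\Cf)/A$. So $A/g$ is
$p$-torsion-free and $p$-adically complete. For $n$ large,
$\varphi^n(\xi)$ is divisible by $p$ in $A/g$, because $g$ divides
$\xi^{p^n}$ in $R$. Since $p^m/m!\in\Zp$, the map $\varphi^n:A\to A/g$
then extends uniquely to a ring homomorphism $\iota_n:A_{\cris}\to A/g$.
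Put
$$\delta_g=(\iota_n\otimes1)(\varphi^{-n}\delta)\in(A/g)\otimes_{\Zp}V^*.$$
By uniqueness of $\iota_n$, the element $\delta_g$ does not depend on $n$,
is the image of $\delta_{gg'}$ for any $g'\in A\setminus pA$, and
satisfies $\varphi(\delta_g)=(\varphi\delta)_{\varphi(g)}$ and
$\sigma(\delta_g)=\delta_{\sigma(g)}$. So we may define
$[(a/g)\delta]=a\delta_g/g$ for $a\in A[1/p]$. If $g=\xi^j$, then by
continuity $\iota_n$ is $\varphi^n$ followed by the projection to
$B_{\dR}^+/\Fil^j$. Thus $\delta_{\xi^j}$ is the class of $\delta$ modulo
$\Fil^j$.
\end{proof}

For $w\in\Mbar$, the \emph{order of the pole} $\ord(w)$ is the least
valuation of an element of $R$ which kills $w$. It is positive unless
$w=0$, and is unchanged by scalars in $\F^\times$. We have
$\ord(w+w')\leq\max(\ord w,\ord w')$, with equality if the two orders
differ, and
$$\ord(\varphi w)=p\ord(w),\qquad
\ord(aw)=\max(0,\ord(w)-\val(a))\quad(a\in R).$$

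\begin{lemma}\label{lem:inertia}
Suppose that $G$ acts on a non-zero $w\in\Mbar$ through $\omega^{-1}$.

(a) If $\ord(w)=1-n/(p+1)$, where $1\leq n\leq p$ and $n\equiv k-1$ mod
$p-1$, then $\Vbar\cong\ind(\omega_2^t)$.

(b) If $\ord(w)=1-1/p$ and $k\equiv3$ mod $p-1$, then
$\Vbar|_{I_p}\cong\omega\oplus\omega$.
\end{lemma}

\begin{proof}
For non-zero $b\in R$, let $\theta_b:I_p\to\Fpbar^\times$ send $\sigma$ to
the residue of $\sigma(b)/b$. Then $\theta_X=\omega$. Take $b=X^{n/(p+1)}$
in case (a) and $b=X^{1/p}$ in case (b). By the definition of the
fundamental characters, $\theta_b$ is $\omega_2^n$ or $\omega_2^{pn}$ in
case (a), and is $\omega$ in case (b).

Multiply a lift of $w$ to $\Cf\otimes_{\F_p}\Lbar$ by $X/b$, and reduce
modulo the maximal ideal of $R$. This gives a non-zero vector of
$\Fpbar\otimes_{\F_p}\Lbar$, independent of the lift, on which $I_p$ acts
through $\theta_b^{-1}$. The space $\Fpbar\otimes_{\F_p}\Lbar$ is the sum
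of the base changes of $\Lbar$ along the embeddings $\F\to\Fpbar$, so
$\theta_b^{p^i}$ occurs in $\Vbar|_{I_p}$ for some $i$. Since $\Vbar$ is
semisimple with determinant $\omega^{k-1}$, both claims follow. (In (a),
either $n=t$, or $n=p$ and $t=1$; and $\ind(\omega_2^p)=\ind(\omega_2)$.)
\end{proof}

\section{Lemmas about the polar parts of an eigenvector.}

Let $e$ span the line $\Fil^1D=\Fil^{r+1}D$. By weak admissibility $e$ is
not an eigenvector of $\varphi$, as both eigenvalues have valuation less
than $r+1$. Hence
$$x=(\varphi-\beta)e\qquad\text{satisfies}\qquad
\varphi x=\alpha x,\quad x\notin\Fil^1D.$$
For a polynomial $f\in\Zp[y]$, the formal series
$Z(f)=\sum_{n\geq0}f(n)u^{-n}$ is a rational function of $u$. Its only pole
is at $u=1$, and has order at most $\deg f+1$. We regard it as an element
of $\Frac(A)$ and set
$$\ell(f)=[Z(f)x]\in M,\qquad\ell_j=\ell(y^j).$$

\begin{lemma}\label{lem:relations}
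The element $\ell_0$ is non-zero, and $G$ acts on it through
$\epsilon^{-1}$. For all $f\in\Zp[y]$,
\begin{align}
u\,\ell(f)&=\ell(f(y+1)),\label{eq:shift}\\
\alpha\,\ell(f)&=\sum_{i=0}^{p-1}u^{-i}\varphi\bigl(\ell(f(i+py))\bigr).
\label{eq:dist}
\end{align}
\end{lemma}

\begin{proof}
As $Z(1)=1+1/X$, we have $\ell_0=[x/X]$. This is non-zero because
$\varphi^{-1}(X)\ell_0=[x/\xi]$ and $x\notin\Fil^1D$. The action of $G$ is
as stated because $1/\sigma(X)-\epsilon(\sigma)^{-1}/X\in A$. Shifting the
index of summation gives $uZ(f)=uf(0)+Z(f(y+1))$, whence \eqref{eq:shift}.
Sorting the index into classes mod $p$ gives
$Z(f)=\sum_iu^{-i}\varphi(Z(f(i+py)))$, whence \eqref{eq:dist}.
\end{proof}

Sums over $i$ will always run from $0$ to $p-1$. Scale $e$ so that
$\|\ell_0\|=1$, and put
$$w=\overline{\ell_0},\qquad d=\ord(w)>0.$$
By Lemma~\ref{lem:inertia}, our task is to compute $d$.

\begin{lemma}\label{lem:bound}
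For all $f\in\Zp[y]$ we have $\|\alpha\ell(f)\|\leq1$ and
$\overline{\alpha\ell(f)}=\sum_if(i)u^{-i}\varphi(w)$. Moreover
$pd\leq p-1$, and
\begin{equation}\label{eq:ord}
\ord(\overline{\alpha\ell_j})=\max\bigl(0,\ pd-(p-1-j)\bigr)
\qquad(0\leq j\leq p-1).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $f(i+py)-f(i)$ is divisible by $p$ and has degree at most
$\deg f$. So if $C=\max_{j\leq n}\|\ell_j\|$, then \eqref{eq:dist} gives
$|\alpha|C\leq\max(1,|p|C)$. As $|p|<|\alpha|$, this forces
$|\alpha|C\leq1$. Hence $\|p\ell(g)\|<1$ for all $g\in\Zp[y]$, and
\eqref{eq:dist} reduces to the stated formula.

For $m\leq p-1-j$, the coefficient of $X^m$ in
$\sum_ii^j(1+X)^{-i}\in\F_p[[X]]$ is $\sum_ii^j\binom{-i}{m}$, the sum over
$\F_p$ of a polynomial of degree exactly $j+m$. It vanishes if $j+m<p-1$
and does not vanish if $j+m=p-1$. So this series has valuation $p-1-j$,
which proves \eqref{eq:ord}. Since $\overline{\alpha\ell_0}=0$, the case
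$j=0$ gives $pd\leq p-1$.
\end{proof}

Let $s$ be the integer with $1\leq s\leq p-1$ and $s\equiv r$ mod $p-1$.

\begin{corollary}\label{cor:irred}
If $\|X\ell_s+X\varphi(\alpha\ell_s)\|<1$, then
$\Vbar\cong\ind(\omega_2^t)$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift}, $X$ acts on polynomials as the difference operator, so
$X^s\ell_s=s!\,\ell_0$. Multiplying the hypothesis by $X^{s-1}$ gives
$s!\,w=-X^s\varphi(\overline{\alpha\ell_s})$. Both sides are non-zero, so
\eqref{eq:ord} gives $d=p(pd-(p-1-s))-s$. Thus $d=1-(s+1)/(p+1)$, and
Lemma~\ref{lem:inertia}(a) applies.
\end{proof}

\section{The relation imposed by the filtration.}

We now use the fact that $e$ lies in $\Fil^{r+1}D$.

\begin{lemma}\label{lem:fil}
There is $\mu\in M$ with $X^{r+1}\mu=0$ and $\mu-\alpha\varphi(\mu)=\ell_r$.
\end{lemma}

\begin{proof}
Write $H(u)=Z(y^r)$. From the series we see that
$p^{r+1}H(u^p)=\sum_{\zeta^p=1}H(\zeta u)$, and therefore
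$p^{r+1}\varphi(H)-H\in q^{-r-1}\Qp[u]$. By Proposition~\ref{prop:polar},
$[q^{-r-1}\varphi e]=\varphi[\xi^{-r-1}e]=0$. Hence
$p^{r+1}\varphi[He]=[H\varphi e]$. The element $\mu=-\beta[He]$ is killed
by $X^{r+1}$, and $\mu-\alpha\varphi(\mu)=[H(\varphi-\beta)e]=\ell_r$.
\end{proof}

To eliminate $\mu$ we sum over all powers of $\alpha\varphi$. For $z\in M$
put
$$S(z)=\sum_{n\in\Z}z_n,\qquad z_n=\alpha^nX\varphi^n(z),$$
whenever the series converges. The terms tend to $0$ as $n\to+\infty$,
while
\begin{equation}\label{eq:neg}
\varphi^n(z_{-n})=\alpha^{-n}(u^{p^n}-1)z\qquad(n\geq1).
\end{equation}
If $X^Nz=0$, then $(u^{p^n}-1)z=\sum_{0<j<N}\binom{p^n}{j}X^jz$ has norm
$O(|p|^n)$. So $\|z_{-n}\|=O(|\eta|^n)$, and $S(z)$ converges. The domain
of $S$ is an $E$-subspace stable under $A$ and $\varphi$, and
$S(\varphi z)=\alpha^{-1}S(z)$.

\begin{lemma}\label{lem:S}
We have $S(\ell_r)=0$. For every $j\geq1$,
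$$\|S(\ell_j)-X\ell_j-X\varphi(\alpha\ell_j)\|<\max(1,\|\ell_{j-1}\|).$$
\end{lemma}

\begin{proof}
For the first claim, apply $S$ to Lemma~\ref{lem:fil}. In the second we
have subtracted the terms of index $0$ and $1$. By Lemma~\ref{lem:bound},
those of index at least $2$ have norm at most $|\alpha|$. By
\eqref{eq:neg} and \eqref{eq:shift}, the term of index $-n<0$ has the same
norm as $\alpha^{-n}\ell((y+p^n)^j-y^j)$. As
$(y+p^n)^j-y^j\in jp^ny^{j-1}+p^{2n}\Zp[y]$, this norm is at most
$|\eta|^n\max(1,\|\ell_{j-1}\|)$.
\end{proof}

\section{Analysis of the order of the pole.}

\begin{proposition}\label{prop:generic}
If $k\not\equiv3$ mod $p-1$, then $\Vbar\cong\ind(\omega_2^t)$.
\end{proposition}

\begin{proof}
Suppose first that $r>0$, so that $r\geq s\geq2$. Put
$\Lambda=\max_{j<s}\|\ell_j\|$; thus $\Lambda\geq\max(1,\|\ell_1\|)$. If
the reduction of $f\in\Zp[y]$ vanishes on $\F_p$, then
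$f(i+py)\in p\Zp+p\Zp y+p^2\Zp[y]$. So \eqref{eq:dist} and
Lemma~\ref{lem:bound} give $\|\ell(f)\|\leq|\eta|\Lambda<\Lambda$. This
applies to $y^r-y^s$ and to $y^{r-1}-y^{s-1}$. Hence
$\|\ell_r-\ell_s\|<\Lambda$ and $\|\ell_{r-1}\|\leq\Lambda$, and
Lemma~\ref{lem:S} with $j=r$ yields
$$\|X\ell_s+X\varphi(\alpha\ell_s)\|<\Lambda.$$
Since $s<p$, the iterated differences of $y^s$ form a $\Zp$-basis of the
polynomials of degree less than $s$. So $\ell_0,\dots,\ell_{s-1}$ lie in
$\Zp[X]\cdot X\ell_s$, and $\Lambda\leq\|X\ell_s\|$. The displayed
inequality now forces $\|X\ell_s\|=\|X\varphi(\alpha\ell_s)\|\leq1$. Thus
$\Lambda=1$, and Corollary~\ref{cor:irred} applies.

If $r=0$, the element $\mu$ of Lemma~\ref{lem:fil} has norm $1$ and reduces
to $w$. Also $X$ kills $\alpha\varphi(\mu)=\mu-\ell_0$, so
$q\varphi(\mu)=p\varphi(\mu)$; and $q\varphi(\ell_0)=\alpha\ell_0$ because
$\ell_0=[x/X]$. Applying $\alpha^{-1}q\varphi$ to
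$\mu-\alpha\varphi(\mu)=\ell_0$ therefore gives
$\eta\varphi(\mu)-q\varphi^2(\mu)=\ell_0$. Hence $w=-X^{p-1}\varphi^2(w)$,
so $d=1/(p+1)$, and Lemma~\ref{lem:inertia}(a) applies with $n=p$.
\end{proof}

In the remaining case $s=1$, and we compare $S(\ell_r)$ with $S(\ell_1)$
exactly.

\begin{proposition}\label{prop:special}
Suppose that $k\equiv3$ mod $p-1$. If $r>1$, put
$\tau=(rp-\alpha^2)/((r-1)p\alpha)$. If $r=1$ or $|\tau|>1$, then
$\Vbar\cong\ind(\omega_2^t)$. Otherwise
$\Vbar|_{I_p}\cong\omega\oplus\omega$.
\end{proposition}

\begin{proof}
Put $w'=\overline{\alpha\ell_1}$. As $X\ell_1=\ell_0$, Lemma~\ref{lem:S}
shows that $\|S(\ell_1)\|\leq1$ and
\begin{equation}\label{eq:S1}
\overline{S(\ell_1)}=w+X\varphi(w').
\end{equation}
If this vanishes, then $\Vbar\cong\ind(\omega_2^t)$ by
Corollary~\ref{cor:irred}. This settles the case $r=1$, so let $r>1$.

For $0<i<p$ we have $i^{r-1}\equiv1$ mod $(r-1)p\Zp$. For $j\geq2$ we have
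$p^j\binom rj=r(r-1)\frac{p^j}{j(j-1)}\binom{r-2}{j-2}\in r(r-1)p^2\Zp$,
as $p$ is odd. So for $0<i<p$ the binomial theorem gives
$$(i+py)^r-(i+py)=(r-1)p\,h_i,\qquad h_i=y+b_i+rp\,g_i,$$
with $b_i\in\Zp$ and $g_i\in\Zp[y]$. Put $b_0=g_0=0$, $h_0=y$ and
$z=\sum_iu^{-i}\varphi(\ell(h_i))$. Then \eqref{eq:dist} for $y^r-y$ reads
$$\alpha(\ell_r-\ell_1)=p^r\varphi(\ell_r)-rp\,\varphi(\ell_1)+(r-1)p\,z.$$
Applying $S$ and using $S(\ell_r)=0$, we obtain
\begin{equation}\label{eq:tau}
S(z)=\tau S(\ell_1).
\end{equation}

We compute the terms $z_n$ of $S(z)$ using Lemma~\ref{lem:bound} and
$\sum_iu^{-i}=u^{1-p}q$. Each $\alpha\ell(h_i)$ reduces to $w'$, and
$Xq\varphi(\ell_1)=\varphi(\ell_0)$. Hence $\|z_n\|\leq|\alpha|$ for
$n\geq2$, while $z_1$ and $z_0$ lie in the unit ball, with
$$\bar z_1=X\varphi\bigl(u^{1-p}X^{p-1}\varphi(w')\bigr),\qquad
\bar z_0=\Bigl(u^{1-p}+X\sum_ib_iu^{-i}\Bigr)\varphi(w).$$
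Put $c=rp/\alpha^2$, and for $n\geq1$ put
$g_{i,n}=(g_i(y+p^{n-1})-g_i(y))/p^{n-1}\in\Zp[y]$. By \eqref{eq:shift} we
have $(u^{p^{n-1}}-1)\ell(h_i)=p^{n-1}(\ell_0+rp\,\ell(g_{i,n}))$. So
\eqref{eq:neg}, together with \eqref{eq:dist} for $f=1$, gives
\begin{equation}\label{eq:zneg}
\varphi^n(z_{-n})=\eta^{n-1}\Bigl(\ell_0
+c\sum_iu^{-i}\varphi\bigl(\alpha\ell(g_{i,n})\bigr)\Bigr).
\end{equation}
Since $c=1+(r-1)\eta\tau$, we conclude that
$\|S(z)\|\leq\max(1,|\eta\tau|)$. If $|\tau|>1$, then \eqref{eq:tau} gives
$\|S(\ell_1)\|<1$, and we are done.

Suppose that $|\tau|\leq1$. Then $|c|=1$, and by \eqref{eq:zneg} we have
$\bar z_{-n}=0$ for $n\geq2$. Reducing \eqref{eq:tau} and using
\eqref{eq:S1}, we find
$$\bar z_0+\bar z_{-1}-\bar\tau w
=X\varphi\bigl(\bar\tau w'-u^{1-p}X^{p-1}\varphi(w')\bigr).$$
Here $\ord(\bar z_0)=pd$. As $\ell(g_{i,1})=X\ell(g_i)$, \eqref{eq:zneg}
and Lemma~\ref{lem:bound} give $\ord(\bar z_{-1})\leq\max(d/p,pd-1)$. So
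the left side has order exactly $pd$. Put $d'=\ord(w')$. By
Lemma~\ref{lem:bound} we have $d'\leq1$, so
$\ord(X^{p-1}\varphi(w'))\leq d'$, and the right side has order at most
$\max(0,pd'-1)$. Hence $d'>0$, and by \eqref{eq:ord}
$$pd\leq pd'-1=p(pd-(p-2))-1.$$
This says that $pd\geq p-1$. Lemma~\ref{lem:bound} gives the opposite
inequality, so $d=1-1/p$ and Lemma~\ref{lem:inertia}(b) applies.
\end{proof}

Propositions~\ref{prop:generic} and~\ref{prop:special} together prove
Theorem~\ref{thm:main}.

\begin{remark}\label{rem:criterion}
For $r>1$ we have $v(\alpha)=v(a_p)$ and
$v(a_p^2-\alpha^2)\geq r+1\geq v(r-1)+2$. So for odd $p$ the second
alternative of Theorem~\ref{thm:main} holds exactly when $k>3$,
$k\equiv3$ mod $p-1$ and
$$v(a_p^2-(k-2)p)\geq v(k-3)+1+v(a_p).$$
This agrees with the main theorem of \cite{BG2}, which in addition computes
the trace of Frobenius in the reducible case.
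\end{remark}

\end{document}
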